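# Every separable infinite-dimensional Fréchet space supports a chaotic quadratic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some separable infinite-dimensional Banach spaces support neither a chaotic nor a frequently hypercyclic linear operator. We show that this obstruction disappears in degree two. Every real or complex separable infinite-dimensional Fréchet space supports polynomials of each degree $d\ge2$ that have dense periodic points and a strongly mixing invariant measure of full support. For homogeneous polynomials, in contrast, we construct a non-normable nuclear Fréchet space on which none of degree at least two is even hypercyclic. We also settle Cardeccia's two existence problems for multilinear operators.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $\omega=\mathbb K^{\mathbb N}$. Operators and polynomials are continuous. A self-map of a Fréchet space is:

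- *hypercyclic* if it has a dense orbit;
- *chaotic* if it is hypercyclic and its periodic points are dense;
- *frequently hypercyclic* if some orbit visits every nonempty open set along a set of times of positive lower density.

### Previously known results

**Linear operators.** Every separable infinite-dimensional Fréchet space supports a hypercyclic operator (Ansari [1], Bernal-González [3], Bonet–Peris [8]). This fails for chaos (Bonet–Martínez-Giménez–Peris [7]) and for frequent hypercyclicity (Shkarin [19]). Complex hereditarily indecomposable Banach spaces admit neither. Both properties can be realized on complex Banach spaces with an unconditional decomposition, but some real Banach space with an unconditional basis has no chaotic operator [11].

**Polynomials.** Following Martínez-Giménez and Peris [15], Bernardes and Peris [5] obtained topologically mixing polynomials of every degree on every separable infinite-dimensional Fréchet space. They obtained chaotic and frequently hypercyclic polynomials on complex Banach spaces with an unconditional decomposition and on complex Fréchet spaces with an unconditional basis. Those spaces already support linear examples. To our knowledge, these are the best previous existence results.

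**Homogeneous polynomials.** On a Banach space, no homogeneous polynomial of degree at least two is hypercyclic, because a ball around the origin is invariant (Bernardes [4]). Hypercyclic examples are known on many non-normable spaces: $\omega$ [17], spaces of differentiable functions [2], certain Köthe spaces including $H(\mathbb D)$ [16], and $H(\mathbb C)$ [10]. This raises the question of whether normability is the only obstruction.

**Multilinear operators.** An $m$-linear map $M:X^m\to X$ generates orbits by the rule $x_n=M(x_{n-m},\dots,x_{n-1})$. It is *hypercyclic* if some initial $m$-tuple has a dense orbit [6], and *strongly transitive* if a residual set of tuples does. A bilinear map is *bihypercyclic* if, for some $x,y$, the smallest set that contains $x,y$ and is closed under $M$ is dense [12].

Cardeccia [9] constructed hypercyclic multilinear operators and symmetric bihypercyclic operators on all separable infinite-dimensional Banach spaces. He posed two problems about arbitrary separable infinite-dimensional Fréchet spaces:

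1. Does every such space admit a hypercyclic $m$-linear operator? Does it admit a strongly transitive one?
2. Does every such space admit a symmetric bihypercyclic operator?

### New results

**Theorem A.** *Let $X$ be a separable infinite-dimensional Fréchet space and let $d\ge2$. There is a polynomial $P:X\to X$ of degree $d$ that has a dense set of periodic points and a strongly mixing invariant Borel probability measure of full support. In particular, $P$ is chaotic, topologically mixing and frequently hypercyclic.*

*If $X\not\cong\omega$, one can take $P=2I+K$, where $K$ maps a neighbourhood of $0$ into a compact set.*

The condition $d\ge2$ is optimal. An affine map with a periodic orbit fixes the average of that orbit, so it is conjugate to a linear map. Hence the space of [7] has no chaotic map of degree one.

**Theorem B.** *There is a non-normable nuclear Fréchet space $Z$ with a basis that supports, for every $m\ge2$, neither a hypercyclic $m$-homogeneous polynomial nor a strongly transitive $m$-linear operator.*

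**Theorem C.** *Every separable infinite-dimensional Fréchet space supports a hypercyclic $m$-linear operator for each $m\ge2$, and a symmetric bihypercyclic bilinear operator.*

Theorems B and C answer all parts of Cardeccia's problems.

The key to Theorem A is a connecting lemma. We use finite-dimensional maps whose top-degree part is nilpotent. Their iterates grow at most like $\exp(C\varphi^n)$ for some $\varphi<d$. In unused coordinates we build a *pulse*: an orbit that starts near $0$, grows like $\exp(\gamma\psi^n)$ with $\varphi<\psi<d$, and then lands exactly on $0$. A tiny linear coupling to the pulse steers the old coordinates to any prescribed target.

### Coordinates

We use the following result of Bonet and Peris [8]; see also [13, Chapter 8].

**Lemma 1.** *Let $X\not\cong\omega$ be a separable infinite-dimensional Fréchet space. There are a null sequence $(v_j)_{j\ge1}$ with dense span, an equicontinuous sequence $(f_j)$ in $X'$, and numbers $t_j\in(0,1]$ such that $f_j(v_i)=t_j\delta_{ij}$.*

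The operator $J:\ell_1\to X$, $Jx=\sum x_jv_j$, is then continuous and injective, and has dense range. It satisfies $f_j(Jx)=t_jx_j$.

## 2. Slow growth and fast pulses

Fix $d\ge2$. In Sections 2 and 3, vectors in $\mathbb K^r$ and $\ell_1$ carry the $\ell_1$-norm.

Call a monomial term $x^\alpha e_i$ *admissible* if either

- $1\le|\alpha|<d$, or
- $|\alpha|=d$ and $x^\alpha$ is divisible by some $x_j$ with $j>i$.

A self-map of $\mathbb K^r$ is *admissible* if it equals $2I$ plus a linear combination of admissible terms. Its *size* is the sum of the absolute values of the coefficients in that combination.

The *length* of a scalar polynomial is the sum of the absolute values of its coefficients. Length is submultiplicative.

**Lemma 2.** *Let $F$ be admissible on $\mathbb K^r$, where $r\ge2$, and put $\varphi=(d^r-1)^{1/r}\in(1,d)$. For $x\in\mathbb K^r$ and $u=(u_0,\dots,u_{n-1})\in(\mathbb K^r)^n$, define*
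$$x(0)=x,\qquad x(k+1)=F(x(k))+u_k,$$
$$F_n(x,u)=F(x(n)),\qquad \Delta_n(x,u)=\det D_xF_n(x,u).$$
*Then $\Delta_n$ and the components of $F_n$ are polynomials in $(x,u)$ of degree at most $C\varphi^n$ and length at most $\exp(C\varphi^n)$, with $C$ independent of $n$.*

*Proof.* Let $H$ be the homogeneous part of $F$ of degree $d$. If $x_j=0$ for all $j>l$, then $H(x)_i=0$ for all $i\ge l$. Hence the iterate $H^r$ is zero.

By induction, $x(k)$ has degree at most $d^k$ in $(x,u)$, and its homogeneous part of degree $d^k$ is $H^k(x)$. Therefore
$$x(k+r)=\Phi(x(k),u_k,\dots,u_{k+r-1})$$
for a fixed polynomial map $\Phi$ of degree at most $d^r-1=\varphi^r$. So $\deg x(jr)\le\varphi^{jr}$.

Let $S_j$ be the maximum of $1$ and the lengths of the components of $x(jr)$. Then $S_{j+1}\le CS_j^{\varphi^r}$, which gives $\log S_j=O(\varphi^{jr})$.

We obtain $F_n$ from $x(r\lfloor n/r\rfloor)$ in at most $r$ further steps. Differentiation multiplies length by at most the degree, and the determinant has fixed order $r$. These operations only change $C$. ∎

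**Lemma 3 (pulses).** *Let $1<\varphi<d$. There are $N\ge3$ and $\psi>\varphi$ with the following property. For every $\varepsilon>0$ there is $\gamma>0$ such that, for all sufficiently large $n$, there exist an admissible map $Q$ on $\mathbb K^{N+1}$ of size less than $\varepsilon$ and a point $z$ with $\|z\|<\varepsilon$ satisfying:*

1. *$Q^{n+1}(z)=0$, and $D(Q^{n+1})(z)$ is invertible;*
2. *the first coordinates $\sigma_k$ of the points $Q^k(z)$ satisfy*
$$\sigma_n\ge e^{\gamma\psi^n}\max(1,|\sigma_0|,\dots,|\sigma_{n-1}|).$$

*Proof.* All data will be real, so the construction works over both fields. We number the coordinates $0,\dots,N$.

**Step 1: the model.** Let $\theta\in(0,1)$ solve $\theta^N(d-1+\theta)=1$, and put
$$\psi=(d-1)\theta+\theta^2=\theta^{1-N}.$$
Since $\theta^N\ge1/d$, we have $\psi\to d$ as $N\to\infty$. Fix $N\ge3$ with $\psi>\varphi$.

Define monomials $g_i$ and Laurent monomials $q_i$ as follows.

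| $i$ | $g_i$ | $q_i$ | $g_iq_i$ |
|---|---|---|---|
| $0\le i\le N-2$ | $z_{i+1}^{d-1}z_{i+2}$ | $z_{i+1}/z_{i+2}$ | $z_{i+1}^d$ |
| $N-1$ | $z_0$ | $z_N$ | $z_0z_N$ |
| $N$ | $z_1$ | $z_0/z_1$ | $z_0$ |

For $\kappa\in[0,1]^{N+1}$, the formula
$$Q_\kappa(z)_i=2z_i+g_i(z)\bigl(1-\kappa_iq_i(z)\bigr)$$
defines an admissible polynomial map.

Let $A$ and $B$ be the matrices whose $i$-th rows are the exponent vectors of $g_i$ and $q_i$. The rows of $A$ are $e_0$, $e_1$ and the vectors $(d-1)e_{i+1}+e_{i+2}$. The rows of $B$ are $e_N$ and the vectors $e_j-e_{j+1}$, $0\le j<N$. Thus both matrices are invertible.

For $w=(1,\theta,\dots,\theta^N)$, we have
$$Aw=\psi w,\qquad Bw>0\ \text{coordinatewise}.$$
The directed graph of $A$ is strongly connected. It contains the cycles $0\to1\to\dots\to N-1\to0$ and $0\to2\to\dots\to N-1\to0$, of lengths $N$ and $N-1$. So $A$ is primitive. By the Perron–Frobenius theorem, $\psi^{-k}A^k$ converges to a strictly positive matrix $\Pi$ with range $\mathbb Rw$.

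**Step 2: an orbit for $\kappa=0$.** The matrix $DQ_0(0)-2I$ has square zero. Hence each polynomial $a\mapsto\det DQ_0(Q_0^k(a))$ is nonzero at $a=0$. We can therefore choose an arbitrarily small $a\in(0,\infty)^{N+1}$ such that $DQ_0$ is invertible at every point $a(k)=Q_0^k(a)$.

Each coordinate of $a(k)$ at least doubles at each step, and so does each $g_i(a(k))$. From
$$a_i(k+1)=2^{k+1}a_i+\sum_{j=0}^k2^{k-j}g_i(a(j))$$
we get
$$g_i(a(k))\le a_i(k+1)\le(C+k)\,g_i(a(k)).$$
Thus $L_k=(\log a_i(k))_i$ satisfies $L_{k+1}=AL_k+E_k$, with $E_k\ge0$ and $\|E_k\|=O(\log(k+2))$.

Choose $k_0$ with $L_{k_0}>0$. By dominated convergence,
$$\psi^{-k}L_k\longrightarrow\Pi\Bigl(\psi^{-k_0}L_{k_0}+\sum_{j\ge k_0}\psi^{-j-1}E_j\Bigr)=\beta w$$
for some $\beta>0$. Consequently,
$$\frac{\log a_0(k)}{\psi^k}\to\beta,\qquad
\frac{\log q_i(a(k))}{\psi^k}\to\beta(Bw)_i>0,\qquad
\frac{a_i(k)}{g_i(a(k))}\to0.\tag{1}$$

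**Step 3: landing on zero.** For large $n$ and $s\in[0,2]^{N+1}$, put
$$\kappa_i=\frac{s_i}{q_i(a(n))},\qquad z(k)=Q_\kappa^k(a).$$
By (1), $\kappa\to0$ as $n\to\infty$. Also by (1), there is $\gamma_0>0$ such that, for large $n$,
$$\kappa_iq_i(a(k))\le\eta_n:=e^{-\gamma_0\psi^n}\qquad(k<n).$$

As long as $z(k)>0$, let $\delta_k=\max_i|\log(z_i(k)/a_i(k))|$. If $k<n$ and $\delta_k\le1$, then $0\le\kappa_iq_i(z(k))\le e^2\eta_n$, and hence
$$1-e^2\eta_n\le\frac{z_i(k+1)}{Q_0(z(k))_i}\le1.$$
The map $Q_0$ has nonnegative coefficients and degree $d$. For large $n$ it follows that $z(k+1)>0$ and $\delta_{k+1}\le d\delta_k+2e^2\eta_n$. Since $\delta_0=0$, induction gives
$$\max_{k\le n}\delta_k\le15\,d^n\eta_n\longrightarrow0,\tag{2}$$
uniformly in $s$.

The equation $z(n+1)=0$ is equivalent to
$$s_i=\frac{q_i(a(n))}{q_i(z(n))}\left(1+\frac{2z_i(n)}{g_i(z(n))}\right),\qquad0\le i\le N.$$
The right sides are continuous in $s$, and they tend uniformly to $1$ by (1) and (2). For large $n$, Brouwer's theorem gives a solution $s\in[0,2]^{N+1}$. Fix such a solution.

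By (1) and (2), the numbers $z_0(k)$ satisfy assertion 2 for large $n$, with $\gamma=\beta(1-1/\psi)/2$.

**Step 4: invertibility.** For $k\le n$, multiply column $j$ of $DQ_\kappa(z(k))$ by $z_j(k)$, and divide row $i$ by $g_i(z(k))$. The resulting matrix $G_k$ has entries
$$(G_k)_{ij}=\mathbf 1_{\{i=j\}}\frac{2z_i(k)}{g_i(z(k))}+A_{ij}-\kappa_iq_i(z(k))\,(A_{ij}+B_{ij}).$$
There are three ranges of $k$.

- By (1) and (2), we can fix $k_1$ so that, for large $n$ and $k_1\le k<n$, the matrix $G_k$ is close enough to $A$ to be invertible.
- For each of the finitely many $k<k_1$, the matrix $DQ_\kappa(z(k))$ tends to the invertible matrix $DQ_0(a(k))$.
- At $k=n$ we have $\kappa_iq_i(z(n))\to1$, so $G_n\to-B$, which is invertible.

By the chain rule, $D(Q_\kappa^{n+1})(a)$ is invertible for large $n$.

**Step 5: small size.** For $\rho>1$, let
$$W=\operatorname{diag}(\rho^3,\rho^3,\rho^2,\dots,\rho^2),\qquad Q=WQ_\kappa W^{-1},\qquad z=Wa.$$
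This conjugation multiplies each nonlinear coefficient by at most $\rho^3/\rho^4$. The linear terms of $Q_\kappa-2I$ send coordinates $0,1$ to coordinates $N-1,N$, so they are multiplied by $\rho^2/\rho^3$. Hence $Q$ has size at most $2(N+1)/\rho$.

Choose $\rho$ first so that this is less than $\varepsilon$. Then choose $a$ in Step 2 with $\|Wa\|<\varepsilon$. The conjugation preserves assertions 1 and 2. ∎

## 3. Proof of Theorem A

Suppose first that $X\not\cong\omega$, and take $v_j,f_j,t_j$ from Lemma 1.

Let $\mathcal K$ be the Banach space of arrays $c=(c_{i\alpha})$, indexed by the admissible terms in the variables $x_1,x_2,\dots$, with
$$\|c\|=\sum_{i,\alpha}|c_{i\alpha}|\,t^{-\alpha}<\infty,\qquad t^{-\alpha}=\prod_jt_j^{-\alpha_j}\ge1.$$
Put $\mathcal U=\{c:\|c\|<1/2\}$ and
$$P_c(x)=2x+\sum_{i,\alpha}c_{i\alpha}x^\alpha e_i\qquad(x\in\ell_1).$$
The map $(c,x)\mapsto P_c(x)$ is a continuous polynomial, hence smooth.

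Call $x$ a *regular preimage* of $y$ if, for some $n\ge1$, we have $P_c^n(x)=y$ and $D(P_c^n)(x)$ is invertible.

**Lemma 4 (connecting lemma).** *Let $U\subset\ell_1$ be nonempty and open, and let $y\in\ell_1$ have finite support. The set of $c\in\mathcal U$ for which $y$ has a regular preimage in $U$ is open and dense in $\mathcal U$.*

*Proof.* Openness follows from the implicit function theorem.

For density, it suffices to approximate a finitely supported $c\in\mathcal U$. Choose $r\ge2$ so that $c$ involves only the first $r$ coordinates, $y\in\mathbb K^r$, and $U$ contains a segment
$$\Sigma=\{\lambda x_*:1\le\lambda\le1+h\}\subset\mathbb K^r,\qquad h>0.$$
Apply Lemma 2 to $F=P_c|_{\mathbb K^r}$, and write $|u|=\max_k\|u_k\|$. There is $C$ such that, for $x\in\Sigma$ and $|u|\le1$,
$$\|F_n(x,u)\|\le e^{C\varphi^n},\qquad
|\Delta_n(x,u)-\Delta_n(x,0)|\le e^{C\varphi^n}|u|.\tag{3}$$

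Since $F(0)=0$ and $\|DF(0)-2I\|<1/2$, we have
$$|\Delta_n(0,0)|=|\det DF(0)|^{n+1}\ge1.$$
The classical Bernstein–Walsh inequality gives $|p(0)|\le C_h^{\deg p}\max_{[1,1+h]}|p|$ for every polynomial $p$ in one variable. Apply it to $p(\lambda)=\Delta_n(\lambda x_*,0)$. After enlarging $C$, we obtain points $x^{(n)}\in\Sigma$ with
$$|\Delta_n(x^{(n)},0)|\ge e^{-C\varphi^n}.\tag{4}$$

Take $N$ and $\psi>\varphi$ from Lemma 3. Let $\varepsilon>0$ be small enough that $U$ contains the $\varepsilon$-neighbourhood of $\Sigma$. For large $n$, take $Q,z,\sigma_k$ from that lemma.

Write $\ell_1=\mathbb K^r\oplus\mathbb K^{N+1}\oplus\ell_1$, keeping the coordinates in order. For $b\in\mathbb K^r$, define $c'\in\mathcal K$ by
$$P_{c'}(x,\zeta,\xi)=\Bigl(F(x)+\frac{\zeta_0}{\sigma_n}\,b,\ Q(\zeta),\ 2\xi\Bigr).$$
The coupling term is linear, so it is admissible. With $u_k(b)=(\sigma_k/\sigma_n)b$ for $k<n$, we have
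$$P_{c'}^{n+1}(x^{(n)},z,0)=\bigl(F_n(x^{(n)},u(b))+b,\ 0,\ 0\bigr).$$

Put $R_n=\|y\|+e^{C\varphi^n}$. If $\|b\|\le R_n$, then
$$|u(b)|\le R_ne^{-\gamma\psi^n}=o\bigl(e^{-2C\varphi^n}\bigr),\tag{5}$$
because $\psi>\varphi$. By (3), for large $n$ the map $b\mapsto y-F_n(x^{(n)},u(b))$ sends the closed ball of radius $R_n$ into itself. Let $b$ be a fixed point. Then $P_{c'}^{n+1}$ sends $(x^{(n)},z,0)\in U$ to $y$.

The derivative at this point is block triangular, with diagonal blocks
$$D_xF_n(x^{(n)},u(b)),\qquad D(Q^{n+1})(z),\qquad 2^{n+1}I.$$
The first is invertible by (3)–(5), and the second by Lemma 3. So the preimage is regular.

Finally, with $\tau=\min_{j\le r+N+1}t_j$,
$$\|c'-c\|\le\tau^{-d}\bigl(\varepsilon+R_ne^{-\gamma\psi^n}\bigr).$$
The number $\tau$ depends on neither $\varepsilon$ nor $n$. Taking $\varepsilon$ small and then $n$ large proves density. ∎

Fix a countable dense set $\mathcal D\subset\ell_1$ of finitely supported vectors, with $0\in\mathcal D$. By Baire's theorem there is $c\in\mathcal U$, with at least one nonzero coefficient of degree $d$, such that
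$$\text{every }y\in\mathcal D\text{ has a dense set of regular preimages under }P_c.\tag{6}$$
We now apply the idea of Marotto's snap-back repellers [14] to countably many homoclinic orbits at once.

**Inverse branches.** We have $P_c(0)=0$ and $\|DP_c(0)^{-1}\|\le2/3$. So there are a closed ball $\mathcal B$ around $0$ and a $3/4$-Lipschitz map $S_0:\mathcal B\to\mathcal B$ with $S_0(0)=0$ and $P_cS_0=\mathrm{id}$. Put $n_0=1$.

Let $(V_j)_{j\ge1}$ be a base of nonempty open subsets of $\ell_1$, and fix $j$. By (6), a point of $\mathcal D\cap V_j$ has a regular preimage in the interior of $\mathcal B$. Hence some iterate $P_c^{k_j}$ has a Lipschitz right inverse $R:V'\to\mathcal B$ on a nonempty open set $V'\subset V_j$.

Again by (6), the point $0$ has a regular preimage in $V'$. Hence some iterate $P_c^l$ has a Lipschitz right inverse $R'$ that maps a neighbourhood of $0$ into $V'$.

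For large $h$, the composition $S_j=RR'S_0^h$ is a well-defined $3/4$-Lipschitz self-map of $\mathcal B$. With $n_j=k_j+l+h$,
$$P_c^{n_j}S_j=\mathrm{id}_{\mathcal B},\qquad P_c^{k_j}S_j(\mathcal B)\subset V_j.\tag{7}$$
The fixed point of $S_j$ is periodic for $P_c$, and its orbit meets $V_j$. Thus periodic points are dense.

**The measure.** For any sequence of indices $j_0,j_1,\ldots\ge0$, the limit
$$\pi(j_0,j_1,\dots)=\lim_{n\to\infty}S_{j_0}S_{j_1}\cdots S_{j_n}(0)$$
exists and depends continuously on the sequence. It satisfies $\pi(j_0,j_1,\dots)=S_{j_0}\pi(j_1,j_2,\dots)$.

Choose $p_j>0$ with $\sum_{j\ge0}p_j=1$ and $\sum_{j\ge0}p_jn_j<\infty$. Consider the Markov chain on the states $(j,k)$, $0\le k<n_j$, with the following transitions:

- from $(j,k)$ it moves to $(j,k+1)$ if $k<n_j-1$;
- from $(j,n_j-1)$ it moves to $(i,0)$ with probability $p_i$.

This chain is irreducible. It is aperiodic because it has a loop at $(0,0)$. It has the stationary probability distribution $(j,k)\mapsto p_j/\sum_i p_in_i$. Its stationary one-sided Markov shift is therefore strongly mixing.

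A path that starts at $(j_0,k)$ subsequently enters states $(j_1,0),(j_2,0),\dots$ in turn. Send this path to $P_c^k\pi(j_0,j_1,\dots)$. By (7), this Borel map intertwines the shift with $P_c$, and it sends every path starting at $(j,k_j)$ into $V_j$. The image $\mu$ of the Markov measure is thus invariant, strongly mixing and of full support.

**Transfer to $X$.** Define
$$P(x)=2x+\sum_{i,\alpha}c_{i\alpha}t^{-\alpha}\Bigl(\prod_jf_j(x)^{\alpha_j}\Bigr)v_i\qquad(x\in X).$$
This is a continuous polynomial, since $(f_j)$ is equicontinuous, $(v_i)$ is bounded and $\|c\|<\infty$. On the neighbourhood $\{\sup_j|f_j|\le1\}$, the map $P-2I$ takes values in the closed absolutely convex hull of $(v_i)$, which is compact.

We have $PJ=JP_c$. Since $J$ is injective, $P$ has degree exactly $d$. Since $J$ has dense range, $P$ has dense periodic points, and $J_*\mu$ is a strongly mixing invariant measure of full support.

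**The space $\omega$.** Take $P(x)=(x_2+x_1^d,x_3,x_4,\dots)$. The formulas $y_1=x_1$ and $y_{k+1}=x_{k+1}+y_k^d$ define a homeomorphism of $\omega$ that conjugates $P$ to the backward shift. The shift has dense periodic points, and it is strongly mixing for the product of standard Gaussian measures, which has full support.

In both cases, a strongly mixing measure of full support gives topological mixing. Birkhoff's ergodic theorem, applied to a countable base, shows that almost every point is frequently hypercyclic. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use a lacunary Köthe space in the spirit of Dragilev's spaces. Let $\tau_0=1$ and $\tau_{n+1}=e^{\tau_n}$. For $j\ge1$ and $k\ge0$, put $a_k(j)=\tau_{j^2+k}$, and define
$$Z=\Bigl\{x\in\mathbb K^{\mathbb N}:\ \|x\|_k=\sum_j|x_j|a_k(j)<\infty\text{ for all }k\Bigr\}.$$
The weights increase in both $j$ and $k$. They satisfy
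$$a_{k+1}(j)=e^{a_k(j)}\ge a_k(j)^2,\qquad
\sup_j\frac{a_k(j)^L}{a_0(j+1)}<\infty\quad\text{for all }k,L.\tag{8}$$
The unit vectors form a basis of $Z$. Since $\sum_ja_k(j)/a_{k+1}(j)<\infty$, the space is nuclear. Being infinite-dimensional, it is not normable.

Let $M:Z^m\to Z$ be $m$-linear, with $m\ge2$. By continuity, choose $p$, put $q=p+1$, and then choose $p'$, so that
$$\|M(x^1,\dots,x^m)\|_0\le C\prod_\nu\|x^\nu\|_p,\qquad
\|M(x^1,\dots,x^m)\|_{q+2}\le C\prod_\nu\|x^\nu\|_{p'}.$$
For $1\le s\le2$, define $|x|_s=\sum_j|x_j|a_q(j)^s$. Then $\|x\|_q\le|x|_s\le\|x\|_{q+1}$. We claim that
$$|M(x^1,\dots,x^m)|_s\le\frac{C_0}{s'-s}\prod_\nu|x^\nu|_{s'}\qquad(1\le s<s'\le2)\tag{9}$$
for some $C_0\ge1$.

These are weighted $\ell_1$-norms, so it suffices to consider $y=M(e_{i_1},\dots,e_{i_m})$. Let $j=\max_\nu i_\nu$ and $W=\prod_\nu a_q(i_\nu)\ge1$. Below, $C$ depends only on $M$.

If $j>1$, the coordinates below $j$ satisfy, by (8),
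$$\sum_{r<j}|y_r|a_q(r)^s\le a_q(j-1)^2\|y\|_0\le Ca_0(j)\prod_\nu a_p(i_\nu)\le CW.$$
For $r>j$ we have $a_q(r)^s\le a_{q+1}(r)\le a_{q+2}(r)/a_0(j+1)$. Therefore
$$\sum_{r>j}|y_r|a_q(r)^s\le\frac{\|y\|_{q+2}}{a_0(j+1)}\le\frac{Ca_{p'}(j)^m}{a_0(j+1)}\le C.$$
Finally, $a_p(j)=\log a_q(j)\le a_q(j)^{s'-s}/(s'-s)$, so
$$|y_j|a_q(j)^s\le Ca_q(j)^s\prod_\nu a_p(i_\nu)\le\frac{CW^{s'}}{s'-s}.$$
Adding the three estimates proves (9).

As in Newton-type iteration on a scale of norms, the nonlinearity absorbs the loss in (9). Consider any sequence $(x_n)_{n\ge0}$ in $Z$ such that, for each $n\ge m$,
$$x_n=M(x_{n_1},\dots,x_{n_m})\quad\text{for some }n_1,\dots,n_m\in[n-m,n-1].$$
Put $\delta=1/(4^mC_0)$ and $s_n=1+2^{-n}$. Suppose that $\|x_i\|_{q+1}\le\delta2^{-m}$ for $i<m$.

Then $|x_n|_{s_n}\le\delta2^{-n}$ for every $n$. This is clear for $n<m$. For $n\ge m$, apply (9) with $s=s_n$ and $s'=s_{n-1}$. By induction every factor is at most $\delta2^{m-n}\le1$, so
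$$|x_n|_{s_n}\le C_02^n(\delta2^{m-n})^2=\delta2^{-n}.$$
Thus $\|x_n\|_q\to0$.

Applied to the orbits of $M$, this shows that no tuple in a certain neighbourhood of $0\in Z^m$ has a dense orbit. So $M$ is not strongly transitive.

The estimate also applies to the orbits of $P(x)=M(x,\dots,x)$. By continuity of the first $m$ iterates, $\|P^n(x)\|_q\to0$ for all $x$ in a neighbourhood of $0$. A dense orbit would enter that neighbourhood and hence be bounded in the continuous norm $\|\cdot\|_q$, which is impossible. So $P$ is not hypercyclic. ∎

## 5. Proof of Theorem C

Take $v_j,f_j,t_j$ from Lemma 1. If $X=\omega$, take instead the unit vectors, the coordinate functionals and $t_j=1$. In either case,
$$Tx=x+\sum_{j\ge1}2^{-j}f_{j+2}(x)v_j$$
defines an operator on $X$.

The identity plus a unilateral backward shift with bounded nonzero weights is topologically mixing on $\ell_1$. This is Grivaux's strengthening of a theorem of Salas [18]; see [13, Chapter 8]. The map $J$ intertwines a direct sum of two such operators with $T$, so $T$ is hypercyclic.

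Put $f=f_1/t_1$, $g=f_2/t_2$ and $v=v_1+v_2$. Then $Tv=v$ and $f(v)=g(v)=1$.

**The symmetric operator.** The bilinear map
$$S(x,x')=f(x)Tx'+f(x')Tx-f(x)f(x')v$$
is symmetric and satisfies $S(x,v)=Tx$. Hence it is bihypercyclic.

**The multilinear operator.** We show that
$$M(x_1,\dots,x_m)=f(x_2)\cdots f(x_{m-1})\,g(x_m)\,Tx_1$$
is hypercyclic. For $m=2$ the product of the $f$'s is empty. As in [9], one initial vector supplies a dense linear orbit, and another controls the scalar factors.

Choose a hypercyclic vector $y$ for $T$ and $\delta>0$ such that
$$|f(T^ky)|,\ |g(T^ky)|\ge\delta2^{-k}\qquad(k\ge0).$$
To obtain one, start with any hypercyclic vector and add $sv$. The result is still hypercyclic. By the Borel–Cantelli lemma, it satisfies such bounds for almost every $s\in\mathbb K$.

The function $k\mapsto g(T^kv_{2j+2})$ is a nonzero multiple of $\binom kj$. So there is a linear map $\Lambda$ from one-variable polynomials to $\operatorname{span}(v_2,v_4,\dots)$ such that $\xi_p=v_1+\Lambda p$ satisfies
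$$f(T^k\xi_p)=1,\qquad g(T^k\xi_p)=p(k).$$

Consider the initial tuple $(x_0,\dots,x_{m-1})=(Ry,Rv,\dots,Rv,R\xi_p)$, where $R>0$. Its orbit is $x_n=c_nw_n$, where
$$(w_{km},\dots,w_{km+m-1})=(T^ky,v,\dots,v,T^k\xi_p),$$
$$c_0=\dots=c_{m-1}=R,\qquad c_n=\beta_nc_{n-1}\cdots c_{n-m}.$$
Here, for $k\ge1$,
$$\beta_{km}=p(k-1),\qquad\beta_{km+1}=g(T^ky),\qquad\beta_{km+j}=f(T^ky)\quad(2\le j<m).$$
Write $L_n=\log|c_n|$ and, for a given $C>0$, put $h_n=L_n-C(n+3)$.

**Growth principle.** *Suppose that*
$$L_{n_0-m+1},\dots,L_{n_0}\ge0,\qquad h_{n_0-1},h_{n_0}\ge1,\tag{10}$$
*and that $|\beta_n|\ge e^{-Cn}$ for $n_0<n<n_1\le\infty$. Then $L_n\ge h_n\ge(3/2)^{n-n_0}$ for $n_0\le n<n_1$.*

Indeed, inductively $L_n\ge L_{n-1}+L_{n-2}-Cn$. This is the inequality $h_n\ge h_{n-1}+h_{n-2}$, which gives the bound.

Call $p$ *good* if it has no zero at a nonnegative integer and $L_n/n\to\infty$. By the growth principle, we can fix $R$ so that $p=1$ is good.

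**Claim.** *Let $p$ be good and let $V\subset X$ be nonempty and open. There are good polynomials $\tilde p$, with $\xi_{\tilde p}$ arbitrarily close to $\xi_p$, whose associated orbits meet $V$.*

Choose a large $K$ with $T^{K+1}y\in V$, and put $N=(K+1)m$. For $|s|\le1/(4K)$, define
$$p_s(k)=p(k)\Bigl(1-\frac{(1-s)k}{K}\Bigr).$$
Then $\xi_{p_s}\to\xi_p$ as $K\to\infty$, uniformly in $s$, and $p_s(K)=sp(K)$. For integers $k\ge0$ other than $K$,
$$\Bigl|1-\frac{(1-s)k}{K}\Bigr|\ge\frac{|K-k|}{2K}\ge\frac1{2(k+1)}.$$
Also $|p|$ is bounded below by a positive constant on the nonnegative integers. So there is $C$, independent of $K$ and $s$, such that the coefficients associated with $p_s$ satisfy $|\beta_n|\ge e^{-Cn}$ for all $n\ge m$ with $n\ne N$.

Since $p$ is good, we can fix $n_0$ for which (10) holds strictly for $p$ with this $C$. By continuity, (10) holds for every $p_s$ once $K$ is large. The growth principle then applies up to time $N-1$.

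Consequently $c_N=sG(s)$, where $G(s)=p(K)c_{N-1}\cdots c_{N-m}$ is continuous and
$$|G(s)|\ge|p(K)|\exp\bigl((3/2)^{N-1-n_0}\bigr)\ge4K$$
for large $K$. Brouwer's theorem gives $s$ with $s=1/G(s)$. For this $s$ we have $s\ne0$, $c_N=1$ and $x_N=T^{K+1}y\in V$.

Moreover, $L_N=0$ and
$$L_{N+1}\ge L_{N-1}-C(N+1),\qquad L_{N+2}\ge L_{N+1}-C(N+2).$$
Since $L_{N-1}\ge(3/2)^{N-1-n_0}$, condition (10) holds at time $N+2$ when $K$ is large. A second use of the growth principle shows that $p_s$ is good. This proves the claim.

Let $Y$ be the closure in $X$ of $\{\xi_p:p\text{ good}\}$. It is a nonempty complete metric space. For each nonempty open $V\subset X$, consider the set of $\xi\in Y$ for which the orbit of $(Ry,Rv,\dots,Rv,R\xi)$ meets $V$. This set is open in $Y$, and it is dense by the claim. Baire's theorem, applied to a countable base of sets $V$, gives a dense orbit of $M$. ∎
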